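\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Triple Hodge integrals and the dilaton equation]{Cut-and-join description of triple Hodge integrals\\ from the dilaton equation}
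\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alexandrov's cut-and-join formula for the Calabi--Yau triple Hodge integrals. It covers both versions of the operator and all values of the parameters, with or without the $\Theta$-class. We start from Mumford's formula and the Virasoro constraints for the Kontsevich--Witten and Br\'ezin--Gross--Witten tau-functions, and we make no use of the Virasoro group. The dilaton equation singles out a local coordinate on the spectral curve, and in this coordinate the constraints add up to the cut-and-join equation. The same argument identifies the KdV reduction with a generating function of $\psi$ and $\kappa$ classes.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Cut-and-join description}

A number of generating functions in enumerative geometry have the form $\exp(\hbar\hW)\cdot 1$, where $\hW$ is a differential operator independent of $\hbar$. Such a formula computes the topological expansion by a linear recursion. It is known for the Hermitian matrix model \cite{MS} and for the Kontsevich--Witten (KW) and Br\'ezin--Gross--Witten (BGW) tau-functions \cite{KSS,KS2}.

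Alexandrov \cite{H3} found a formula of this type for the generating functions $\tau^{(\alpha)}_{q,p}$ of the integrals
\[
\int_{\Mb_{g,n}}\Theta_{g,n}^{1-\alpha}\,\Lambda_g(-q)\Lambda_g(-p)\Lambda_g\Big(\frac{pq}{p+q}\Big)\,\psi_1^{k_1}\cdots\psi_n^{k_n},\qquad \alpha\in\{0,1\}.
\]
His main result \cite[Theorem 2]{H3}, which is Theorem \ref{Tmain} below, states that
\[
\tau^{(\alpha)}_{q,p}=\exp\big(\hbar\hW^{q,p}_\alpha\big)\cdot 1=\exp\big(\hbar\hW^{*q,p}_\alpha\big)\cdot 1
\]
for two cubic operators built from an explicit series $f_\alpha(z)$.

The original proof takes place in the Heisenberg--Virasoro group and has four stages. First, the main theorem of \cite{H1} identifies Givental's operator with an element of this group. There both operators are factorized, and their quadratic parts are compared through a double Laplace transform of the Grunsky kernel. Second, a lemma of \cite{A1} converts a translation into an element of the Virasoro group. Third, the resulting product is factorized anew to find $f_\alpha$. Finally, the formulas of \cite{KSS,KS2} are conjugated by this product. For linear Hodge integrals the group elements had been studied in \cite{A1,LW,Wang}. Cubic operators were later constructed for higher Weil--Petersson volumes \cite{AWP} and for all semi-simple cohomological field theories \cite{ACohFT}; the general construction again converts translations into Virasoro group elements.

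\subsection{Dilaton equation and local coordinates}

We give a proof which needs none of these four stages. It rests on two observations about the spectral curve $(x,y_\alpha)$.

The first is that Mumford's formula acts on the Heisenberg generators as the integration $\p_x^{-1}$ acts on odd functions on the curve. One residue identity and Stirling's formula then give the Virasoro constraints for $\tau^{(\alpha)}_{q,p}$. Only linear operators have to be compared.

The second is that the derivative in the dilaton equation is the Heisenberg operator attached to the odd part $\Omega$ of $\int y_\alpha\,\dd x$. The constraints have the same form in every odd coordinate, so we may use the coordinate $\zeta$ for which $\Omega=\zeta^{2\alpha+1}/(2\alpha+1)$. There they add up to the cut-and-join equation, with no normalization constant left to determine. This coordinate is $f_\alpha$, and its closed form comes from solving one linear equation.

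The geometric input consists of Mumford's formula, the defining properties of the $\Theta$-classes, and the Virasoro constraints for the KW and BGW tau-functions. The original proof relies on all of these too. Besides the main theorem we recover the constraints of \cite[Theorem 1]{H3} and the KdV reduction \cite[Theorem 4]{H3}. We do not consider the Chekhov--Eynard--Orantin recursion.

The theorems are Alexandrov's, and several of our tools are borrowed. Conjugating Virasoro constraints by a quantized symplectic transformation goes back to Givental \cite{Giv}. Milanov \cite{Mil} does this through the bosonic current, and \cite{GZ,XZ} contain recent related results. Summing the constraints against the creation operators is the method of \cite{MS,KSS,KS2}. The closest argument is in \cite{ACohFT}, where a cut-and-join equation is also derived from Virasoro constraints and a deformed dimension constraint. Here the ordinary dilaton equation supplies both that constraint and the coordinate.

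\subsection*{Organization of the paper}

Section \ref{S1} introduces the Heisenberg--Virasoro operators in an arbitrary coordinate. In Section \ref{S2} we solve a general system of linear constraints. Section \ref{S3} collects the facts from intersection theory. In Section \ref{S4} we verify the constraints for the triple Hodge integrals and deduce the main theorem. Section \ref{S5} treats the KdV reduction.

\section{Heisenberg--Virasoro algebra and local coordinates}\label{S1}

Let $A$ be a commutative $\CC$-algebra. On $A[{\bf t}]=A[t_1,t_2,\dots]$ consider the operators
\[
\hJ_k=\frac{\p}{\p t_k},\quad \hJ_{-k}=kt_k\quad(k>0),\qquad \hJ_0=0,\qquad \hL_k=\frac12\sum_{i+j=k}\no{\hJ_i\hJ_j}.
\]
The normal ordering puts the larger index on the right. For a Laurent series $\phi=\sum\phi_kz^k\in A(\!(z)\!)$ and a vector field $v=\sum v_kz^{k+1}\p_z\in A(\!(z)\!)\p_z$ put
\[
\hJ(\phi)=\sum_k\phi_k\hJ_k,\qquad \hL(v)=\sum_k v_k\hL_k .
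\]
Only finitely many terms act nontrivially on a given polynomial. The relations $[\hJ_k,\hJ_m]=k\delta_{k,-m}$ and $[\hL_k,\hJ_m]=-m\hJ_{k+m}$ become
\begin{equation}\label{comm}
[\hJ(\phi),\hJ(\chi)]=\res\chi\,\dd\phi,\qquad [\hL(v),\hJ(\phi)]=-\hJ(v\phi).
\end{equation}

A \emph{coordinate} is a series $\zeta\in z+z^2A[\![z]\!]$. We attach to it
\[
\hJ^\zeta_k=\hJ(\zeta^k),\qquad \hL^\zeta_k=\frac12\sum_{i+j=k}\no{\hJ^\zeta_i\hJ^\zeta_j},\qquad c(\zeta)=\frac12\,[z^1]\frac1\zeta,
\]
where $[z^m]$ extracts the coefficient of $z^m$.

\begin{lemma}\label{Lsug}
For $k\geq-2$ we have $\hL^\zeta_k=\hL(\zeta^{k+1}\p_\zeta)+c(\zeta)\delta_{k,-2}$.
\end{lemma}

\begin{proof}
Residues do not depend on the coordinate, so the $\hJ^\zeta_k$ obey the same relations as the $\hJ_k$. Hence both sides have the commutator $-m\hJ^\zeta_{k+m}$ with $\hJ^\zeta_m$. Their difference therefore commutes with every $\hJ(\phi)$, in particular with every $t_m$, and it suffices to apply both sides to $1$. Since $\hJ^\zeta_j\cdot1=0$ for $j\geq0$,
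\[
\hL^\zeta_k\cdot1=\frac{\delta_{k,-2}}2\,\hJ(1/\zeta)^2\cdot 1=\delta_{k,-2}\Big(\frac{t_1^2}2+c(\zeta)\Big),\qquad \hL(\zeta^{k+1}\p_\zeta)\cdot1=\delta_{k,-2}\frac{t_1^2}2.\qedhere
\]
\end{proof}

Let $\hL^{*\zeta}_{2k}$ be the part of $\hL^\zeta_{2k}$ with odd $i$ and $j$. For $k\geq-1$, each of the remaining nonzero terms has a positive even index on the right. Thus
\begin{equation}\label{star}
\hJ^\zeta_{2j}\cdot\tau=0\ \text{ for all }j>0\quad\Longrightarrow\quad \hL^\zeta_{2k}\cdot\tau=\hL^{*\zeta}_{2k}\cdot\tau\ \text{ for all }k\geq-1.
\end{equation}

\section{Linear constraints and cut-and-join operators}\label{S2}

Fix $\alpha\in\{0,1\}$. For a coordinate $\zeta$ put
\begin{equation}\label{W}
\hW^\zeta_\alpha=\frac1{2\alpha+1}\sum_{k=0}^\infty\hJ^\zeta_{-2k-1}\Big(\hL^\zeta_{2k-2\alpha}+\frac{\delta_{k,\alpha}}8\Big),
\end{equation}
and define $\hW^{*\zeta}_\alpha$ by the same formula with $\hL^{*\zeta}$ in place of $\hL^\zeta$.

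Let $f$ be a coordinate and let $\Omega\in\frac{f^{2\alpha+1}}{2\alpha+1}+f^{2\alpha+3}A[\![f^2]\!]$. The \emph{constraints of the pair} $(f,\Omega)$ are the Heisenberg, Virasoro and dilaton equations
\begin{align}
\hJ^f_{2k}\cdot\tau&=0, && k>0,\label{H}\\
\Big(\hL^f_{2k}+\frac{\delta_{k,0}}8\Big)\cdot\tau&=\hbar^{-1}\hJ\big(f^{2k+1}\p_f\Omega\big)\cdot\tau, && k\geq-\alpha,\label{V}\\
\Big(\hbar\p_\hbar+\frac1{8(2\alpha+1)}\Big)\cdot\tau&=\hbar^{-1}\hJ(\Omega)\cdot\tau.\label{D}
\end{align}

\begin{proposition}\label{Psolve}
Suppose that $\tau\in1+\hbar A[{\bf t}][\![\hbar]\!]$ satisfies the constraints of $(f,\Omega)$. Let $\zeta$ be the coordinate with $\zeta^{2\alpha+1}=(2\alpha+1)\Omega$. Then
\[
\tau=\exp\big(\hbar\hW^\zeta_\alpha\big)\cdot1=\exp\big(\hbar\hW^{*\zeta}_\alpha\big)\cdot1 .
\]
\end{proposition}

\begin{proof}
The series $\zeta=f+\gamma f^3+\dots$ is odd in $f$. We first show that \eqref{H} and \eqref{V} hold with $\zeta$ in place of $f$. For \eqref{H} this is clear. For \eqref{V}, write
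\[
\zeta^{2k+1}\p_\zeta=\sum_{l\geq k}\lambda_l\,f^{2l+1}\p_f,\qquad \lambda_k=1,
\]
and take the same combination of the equations \eqref{V}. By Lemma \ref{Lsug} these equations are linear in the vector field apart from the constants, so only the constants need checking. For $k\geq0$ we get $\delta_{k,0}/8$, as required. For $k=-1$ we have $\lambda_0=-4\gamma$ and get $c(f)-\gamma/2$. This is also the required value, because $1/\zeta=1/f-\gamma f+O(f^3)$ gives
\begin{equation}\label{cshift}
c(\zeta)=c(f)-\gamma/2 .
\end{equation}

Since $\p_\zeta\Omega=\zeta^{2\alpha}$, the Virasoro equations in the coordinate $\zeta$ read
\[
\hJ^\zeta_{2k+1}\cdot\tau=\hbar\Big(\hL^\zeta_{2k-2\alpha}+\frac{\delta_{k,\alpha}}8\Big)\cdot\tau,\qquad k\geq0.
\]
Together with \eqref{D} and the Heisenberg equations they give
\[
(2\alpha+1)\hbar\p_\hbar\tau=\Big(\hbar^{-1}\hJ^\zeta_{2\alpha+1}-\frac18\Big)\cdot\tau=\hL^\zeta_0\cdot\tau=\sum_{k\geq0}\hJ^\zeta_{-2k-1}\hJ^\zeta_{2k+1}\cdot\tau=(2\alpha+1)\hbar\hW^\zeta_\alpha\cdot\tau .
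\]
By \eqref{star} we conclude that $\p_\hbar\tau=\hW^\zeta_\alpha\cdot\tau=\hW^{*\zeta}_\alpha\cdot\tau$. Both operators are independent of $\hbar$, and $\tau|_{\hbar=0}=1$.
\end{proof}

\section{Intersection numbers and Mumford's formula}\label{S3}

\subsection{Generating functions}

For $2g-2+n>0$ let $\Mb_{g,n}$ be the moduli space of stable curves, with cotangent classes $\psi_i$. Let $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ be the forgetful map, and put $\kappa_m=\pi_*\psi_{n+1}^{m+1}$, so that $\kappa_0=2g-2+n$. For the Hodge bundle $\mathbb E$ put $\Lambda_g(u)=\sum u^ic_i(\mathbb E)$.

Norbury's classes $\Theta_{g,n}\in H^{4g-4+2n}(\Mb_{g,n})$ have the following properties \cite{Norb}. Under a gluing map $\Theta_{g,n}$ pulls back to the product of the $\Theta$-classes of the factors. Moreover, $\Theta_{g,n+1}=\psi_{n+1}\pi^*\Theta_{g,n}$ and $\Theta_{1,1}=3\psi_1$.

We use the parameters $a=\sqrt{p+q}$ and $b=q/\sqrt{p+q}$, so that
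\[
p=a(a-b),\qquad q=ab,\qquad \frac{pq}{p+q}=b(a-b),\qquad \Delta:=\frac{p^2+pq+q^2}{p+q}=a^2-ab+b^2 .
\]
From now on $A=\CC[a,b]$. An identity over $A$ holds for all values of the parameters, including $p=0$ and $q=0$. The generating function is
\begin{equation}\label{Z}
Z=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_{\Mb_{g,n}}\Theta_{g,n}^{1-\alpha}\,\Lambda_g(-q)\Lambda_g(-p)\Lambda_g\Big(\frac{pq}{p+q}\Big)\prod_{i=1}^n\sum_{k\geq0}T_k\psi_i^k .
\end{equation}
It includes the terms with $n=0$ and lies in $1+\hbar A[{\bf T}][\![\hbar]\!]$.

\subsection{KW and BGW tau-functions}

Put $\tau_\alpha=Z|_{a=b=0}$. With $T_k=(2k+1)!!\,t_{2k+1}$ this is the KW tau-function for $\alpha=1$. For $\alpha=0$ it is the BGW tau-function, as conjectured in \cite{Norb} and proved in \cite{CGG}. For odd $i$ put $\hK_i=\hJ_i-\hbar^{-1}\delta_{i,-2\alpha-1}$, regarded as an operator in the variables ${\bf T}$.

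\begin{theorem*}[\cite{Wit,Kon,DVV} for $\alpha=1$; \cite{GN,CGG} for $\alpha=0$]
For $k\geq-\alpha$,
\begin{equation}\label{KW}
\Big(\frac12\sum_{\substack{i+j=2k\\ i,j\ \mathrm{odd}}}\no{\hK_i\hK_j}+\frac{\delta_{k,0}}8\Big)\cdot\tau_\alpha=0 .
\end{equation}
\end{theorem*}

We also need rescaled generators $\hI_n$, $n\in\mathbb Z$. For $k\geq 0$ they are
\begin{equation}\label{I}
\hI_{k+1}=\frac{\p}{\p T_k}=\frac{\hK_{2k+1}}{(2k+1)!!},\qquad
\hI_{-k}=(-1)^k\Big(T_k-\frac{\delta_{k,\alpha}}\hbar\Big)=(-1)^k(2k-1)!!\,\hK_{-2k-1}.
\end{equation}

\subsection{Hodge classes and the dilaton equation}

Mumford's theorem \cite{Mum,FP} states that $\mathrm{ch}_m(\mathbb E)=0$ for even $m>0$, and that for odd $m$
\begin{equation}\label{Mum}
\frac{(m+1)!}{B_{m+1}}\,\mathrm{ch}_m(\mathbb E)=\kappa_m-\sum_{i=1}^n\psi_i^m+\frac12\,\iota_*\sum_{i+j=m-1}(-1)^i(\psi')^i(\psi'')^j .
\end{equation}
Here $B_k$ are the Bernoulli numbers, $\iota$ is the union of the gluing maps with ordered branches at the node, and $\psi',\psi''$ are the cotangent classes of the branches. For odd $m>0$ put
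\begin{gather*}
\hD_m=\frac1\hbar\frac{\p}{\p T_{m+\alpha}}-\sum_{k\geq0}T_k\frac{\p}{\p T_{k+m}}+\frac12\sum_{i+j=m-1}(-1)^i\frac{\p^2}{\p T_i\p T_j},\\
r_m=\frac{B_{m+1}}{m(m+1)}\Big(\Big(\frac{pq}{p+q}\Big)^m-p^m-q^m\Big).
\end{gather*}
Let $\hD=\sum r_m\hD_m$ and $R(s)=\sum_{j\geq0}R_js^j=\exp\sum r_ms^m$.

Because of the factor $\hbar^{-1}$, we let the operators act on $\CC[{\bf T}](\!(\hbar)\!)[\![a,b]\!]$ and on the analogous space for ${\bf t}$. The exponential $e^{\hD}$ is defined there, since $r_m$ is homogeneous of degree $2m$ in $a,b$. In every computation below, the coefficient of a given monomial in $\hbar,a,b$ receives finitely many contributions.

\begin{lemma}\label{Lmum}
We have
\[
Z=e^{\hD}\cdot\tau_\alpha,\qquad
\frac1\hbar\frac{\p Z}{\p T_\alpha}=\Big(\hbar\p_\hbar+\frac1{8(2\alpha+1)}\Big)Z,\qquad
e^{\hD}\,\hI_n\,e^{-\hD}=\sum_{j\geq0}R_j\hI_{n+j}.
\]
\end{lemma}

\begin{proof}
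On $\Mb_{g,n+1}$ we have $\Theta_{g,n+1}^{1-\alpha}\psi_{n+1}^{m+\alpha}=\psi_{n+1}^{m+1}\pi^*\Theta_{g,n}^{1-\alpha}$, $\psi_{n+1}\psi_i=\psi_{n+1}\pi^*\psi_i$ and $\mathbb E=\pi^*\mathbb E$. Hence for $m\geq0$ the operator $\hbar^{-1}\p/\p T_{m+\alpha}$ inserts $\kappa_m$ into the integrals in $\log Z$, up to the contributions of $\Mb_{0,3}$ and $\Mb_{1,1}$. By dimension these vanish, except for $\int_{\Mb_{1,1}}\Theta_{1,1}^{1-\alpha}\psi_1^\alpha=\frac1{8(2\alpha+1)}$ when $m=0$. The case $m=0$ is the second identity.

The triple Hodge class equals $\exp\sum r_m\frac{(m+1)!}{B_{m+1}}\mathrm{ch}_m(\mathbb E)$. Multiply the exponent by $\epsilon$ and call the resulting generating function $Z_\epsilon$. This exponential and $\Theta$ both factorize under the gluing maps. So the three terms of \eqref{Mum} are inserted by the three terms of $\hD_m$, and $\p_\epsilon Z_\epsilon=\hD\cdot Z_\epsilon$. This proves the first identity.

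For the third it suffices to check that $[\hD_m,\hI_n]=\hI_{n+m}$. Indeed, $[\hD_m,\p/\p T_k]=\p/\p T_{k+m}$, while $[\hD_m,T_k]$ equals $-(T_{k-m}-\hbar^{-1}\delta_{k-m,\alpha})$ for $k\geq m$ and $(-1)^k\p/\p T_{m-1-k}$ for $k<m$.
\end{proof}

This lemma is standard; see \cite{FP,Giv} for $\alpha=1$ and \cite{NP1} for $\alpha=0$.

\section{Triple Hodge integrals}\label{S4}

\subsection{Spectral curve}

Define $x,y\in zA[\![z]\!]$ by
\[
\dd y=\frac{\dd z}{(1+az)(1+bz)},\qquad \dd x=z\,\dd y .
\]
Comparing logarithmic derivatives, we find
\begin{equation}\label{exp}
1+az=e^{ay+qx},\qquad 1+bz=e^{by+qx}.
\end{equation}
Put $y_0=1/z$ and $y_1=y$, and let $f=\sqrt{2x}=z+\dots$. The words \emph{even} and \emph{odd} refer to the involution $f\mapsto-f$. The operator $\p_x=f^{-1}\p_f$ preserves parity and is invertible on odd Laurent series. For $n\in\mathbb Z$ we may therefore define odd series
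\[
e_n=\p_x^{-n}\frac1f,\qquad \xi_n=\p_x^{-n}\Big(\frac1z\Big)^{\mathrm{odd}} .
\]
Both have order $2n-1$ at the origin. Since $\p_xy=1/z$, we have $\xi_\alpha=y_\alpha^{\mathrm{odd}}$. For $k\geq0$,
\begin{equation}\label{e}
e_{k+1}=\frac{f^{2k+1}}{(2k+1)!!},\qquad e_{-k}=(-1)^k(2k-1)!!\,f^{-2k-1}.
\end{equation}

\begin{lemma}\label{Lstir}
We have $e_n=\sum_{j\geq0}R_j\xi_{n+j}$.
\end{lemma}

\begin{proof}
Write $y^{\mathrm{odd}}=\sum_{j\geq0}\eta_je_{j+1}$ with $\eta_j\in A$, so that $\xi_n=\sum\eta_je_{n+j}$. We must show that $\sum\eta_js^j=1/R(s)$. The coefficients are polynomials in $a,b$, so we may assume $a>b>0$.

Put $w_0=b/a$ and $w=w_0e^{(a-b)y}$. Eliminating $z$ from \eqref{exp} gives $(a-b)e^{-qx}=ae^{by}-be^{ay}$, that is,
\[
e^{-x}=\Big(\frac w{w_0}\Big)^{1/p}\Big(\frac{1-w}{1-w_0}\Big)^{1/q},\qquad \dd y=\frac{\dd w}{(a-b)w}.
\]
With $\mu=1/(ps)$ and $\nu=1/(qs)$ we have $w_0=\mu/(\mu+\nu)$, and Euler's beta integral gives
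\[
\int_{w=0}^{w=1}e^{-x/s}\,\dd y=\frac1a\,\frac{(\mu+\nu)^{\mu+\nu}}{\mu^\mu\nu^\nu}\,\frac{\Gamma(\mu)\Gamma(\nu)}{\Gamma(\mu+\nu)} .
\]
Let $s\to+0$. The function $x=f^2/2$ has its unique minimum at $w_0$. By Laplace's method the left side has the expansion $\sqrt{2\pi s}\sum\eta_js^j$. By Stirling's series
\[
\Gamma(\mu)\sim\sqrt{2\pi/\mu}\;\mu^\mu e^{-\mu}\exp\sum_{m\ \mathrm{odd}}\frac{B_{m+1}}{m(m+1)}\mu^{-m},
\]
the right side has the expansion $\sqrt{2\pi s}/R(s)$.
\end{proof}

This evaluation is well known; compare \cite{Eyn,H1}. The next lemma concerns the series
\begin{equation}\label{h}
\tilde h(z)=\frac{a-b}{ab}\,\frac{e^{2bz}-1}{1-e^{-2(a-b)z}}-\frac1a
\end{equation}
introduced in \cite{H3}.

\begin{lemma}\label{Linv}
We have $\tilde h(\xi_1)=z$. In particular, $\tilde h$ has coefficients in $A$.
\end{lemma}

\begin{proof}
The involution fixes $x$ and sends $y$ to $y-2\xi_1$. If it sends $z$ to $\bar z$, then \eqref{exp} gives $1+a\bar z=(1+az)e^{-2a\xi_1}$ and $1+b\bar z=(1+bz)e^{-2b\xi_1}$. Hence
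\[
a(1+bz)e^{-2b\xi_1}-b(1+az)e^{-2a\xi_1}=a-b .
\]
Solving this linear equation for $z$ gives $z=\tilde h(\xi_1)$.
\end{proof}

For $p=0$ this amounts to Lauwerier's parametrization of the two real branches of the Lambert function, which was applied to linear Hodge integrals in \cite{Wang}.

\subsection{Change of variables}

Let $\Phi_k=(-\p_x)^kz^{-1}$. These are polynomials in $1/z$ without constant term, because
\[
-\p_xz^{-m}=m\big(z^{-m-2}+(a+b)z^{-m-1}+qz^{-m}\big).
\]
So $\hJ(\Phi_k)$ is a linear form in ${\bf t}$. Let $S$ be the substitution $T_k\mapsto\hJ(\Phi_k)$. This is the change of variables of \cite{H1,H3}, and by definition
\[
\tau^{(\alpha)}_{q,p}=S\cdot Z\in1+\hbar A[{\bf t}][\![\hbar]\!].
\]
We introduce the shifted current
\[
\tJ(\phi)=\hJ(\phi)-\hbar^{-1}\res\phi\,y_\alpha\,\dd x .
\]

\begin{lemma}\label{Lsub}
We have $\hJ(\phi)S=0$ for $\phi\in A[\![x]\!]$, and $\tJ(\xi_n)S=S\hI_n$ for $n\in\mathbb Z$.
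\end{lemma}

\begin{proof}
The even part of $1/z$ has no pole, so it lies in $A[\![x]\!]$. Differentiating, we get
\begin{equation}\label{cong}
\xi_{-k}-(-1)^k\Phi_k\in A[\![x]\!],\qquad k\geq0.
\end{equation}
We claim that
\begin{equation}\label{res}
\res\xi_n\,\dd y=\delta_{n,0}.
\end{equation}
For $n\geq0$ this follows from the leading term of $\xi_n$. For $n=-k<0$ it follows from \eqref{cong}, because $\Phi_k\,\dd y=-z^{-1}\dd\Phi_{k-1}$ has no residue.

Let $\phi\in A[\![z]\!]$. Then $\hJ(\phi)$ is a derivation. By \eqref{comm} it sends the linear form $\hJ(\Phi_l)$ to the constant $\res\Phi_l\,\dd\phi$. We integrate by parts $l$ times and use $\Phi_0\,\dd x=\dd y$ to obtain
\[
\hJ(\phi)S=S\sum_{l\geq0}\res\big(\p_x^{l+1}\phi\;\dd y\big)\frac{\p}{\p T_l}.
\]
For $\phi\in A[\![x]\!]$ all these residues vanish, which is the first statement. For $\phi=\xi_{k+1}$ they equal $\delta_{k,l}$ by \eqref{res}. Together with \eqref{cong} this gives
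\begin{equation}\label{JS}
\hJ(\xi_{k+1})S=S\frac{\p}{\p T_k},\qquad \hJ(\xi_{-k})S=(-1)^kS\,T_k,\qquad k\geq0 .
\end{equation}
Finally, $\res\xi_ny_\alpha\,\dd x=(-1)^\alpha\res\xi_{n+\alpha}\,\dd y=(-1)^\alpha\delta_{n,-\alpha}$, which produces the shift in \eqref{I}.
\end{proof}

\subsection{Heisenberg--Virasoro and dilaton constraints}

\begin{theorem}\label{Tcon}
The function $\tau=\tau^{(\alpha)}_{q,p}$ satisfies the constraints of the pair $(f,\xi_{\alpha+1})$.
\end{theorem}

\begin{proof}
Equation \eqref{H} is the first statement of Lemma \ref{Lsub}. Equation \eqref{D} follows from the second identity of Lemma \ref{Lmum} and \eqref{JS}.

For \eqref{V} put $U=Se^{\hD}$, so that $\tau=U\cdot\tau_\alpha$. Lemmas \ref{Lmum}, \ref{Lsub} and \ref{Lstir}, in this order, give
\[
U\hI_n=S\sum_jR_j\hI_{n+j}\,e^{\hD}=\tJ\Big(\sum_jR_j\xi_{n+j}\Big)U=\tJ(e_n)U .
\]
By \eqref{I} and \eqref{e}, this says that $U\hK_i=\tJ(f^i)U$ for all odd $i$. Applying $U$ to \eqref{KW}, we obtain
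\[
\Big(\frac12\sum_{\substack{i+j=2k\\ i,j\ \mathrm{odd}}}\no{\tJ(f^i)\tJ(f^j)}+\frac{\delta_{k,0}}8\Big)\cdot\tau=0,\qquad k\geq-\alpha .
\]
For odd $i$ the residue $\res f^iy_\alpha\,\dd x$ is the coefficient of $f^{-i-2}$ in $\xi_\alpha$. It vanishes for $i>-2\alpha-1$, so no term with $\hbar^{-2}$ occurs. The operator in brackets is therefore
\[
\hL^{*f}_{2k}-\hbar^{-1}\hJ\big(f^{2k+2}\xi_\alpha\big)+\frac{\delta_{k,0}}8 .
\]
Now \eqref{V} follows from \eqref{star} and $f\xi_\alpha=\p_f\xi_{\alpha+1}$.
\end{proof}

The expansion $x=\frac12z^2-\frac{a+b}3z^3+\frac{a^2+ab+b^2}4z^4+\dots$ gives
\begin{equation}\label{cf}
c(f)=-\Delta/24 .
\end{equation}

\begin{remark}
By \eqref{H} we may replace $\xi_\alpha$ with $y_\alpha$. Lemma \ref{Lsug} then turns \eqref{V} into
\[
\Big(\hL\big(f^{2k+1}\p_f\big)-\hbar^{-1}\hJ\big(f^{2k+2}y_\alpha\big)+\frac{\delta_{k,0}}8-\frac{\Delta}{24}\delta_{k,-1}\Big)\cdot\tau^{(\alpha)}_{q,p}=0,\qquad k\geq-\alpha .
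\]
These equations and \eqref{H} are the constraints of \cite[Theorem 1]{H3}. For linear Hodge integrals they go back to \cite{A1,GW}.
\end{remark}

\subsection{Cut-and-join description}

We recall the operators of \cite{H3}. Let $f_0$ be the compositional inverse of \eqref{h}, and let $f_1$ be the coordinate with $f_1^3/3=\int_0^zf_0\,\dd x$. Put
\[
\rho_\alpha[k,m]=[z^m]f_\alpha^k,\qquad \sigma_\alpha[k,m]=[z^{m+1}]\frac{f_\alpha^{k+1}}{f_\alpha'},\qquad c_\alpha=\Big(\frac{\delta_{\alpha,1}}{90}-\frac1{18}\Big)\Delta,
\]
and
\[
\hJ^\alpha_k=\sum_{m\geq k}\rho_\alpha[k,m]\hJ_m\quad(k\in\mathbb Z),\qquad
\hL^\alpha_k=\sum_{m\geq k}\sigma_\alpha[k,m]\hL_m+c_\alpha\delta_{k,-2}\quad(k\geq-2).
\]
The two cut-and-join operators are
\begin{align*}
\hW^{q,p}_\alpha&=\frac1{2\alpha+1}\sum_{k=0}^\infty\hJ^\alpha_{-2k-1}\Big(\hL^\alpha_{2k-2\alpha}+\frac{\delta_{k,\alpha}}8\Big),\\
\hW^{*q,p}_\alpha&=\frac1{2\alpha+1}\Big(\sum_{k+m>2\alpha+1}\hJ^\alpha_{-k}\hJ^\alpha_{-m}\hJ^\alpha_{k+m-2\alpha-1}
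+\frac12\sum_{k,m}\hJ^\alpha_{-k-m-2\alpha-1}\hJ^\alpha_k\hJ^\alpha_m\Big)\\
&\quad+\frac{\delta_{\alpha,1}}6\big(\hJ^\alpha_{-1}\big)^3+\frac{\hJ^\alpha_{-2\alpha-1}}{8(2\alpha+1)} .
\end{align*}
In the second operator $k$ and $m$ run over the positive odd integers. The restriction $k+m>2\alpha+1$ is implicit in \cite{H3}, where the last factor of that sum comes from the derivative $\p/\p t_{k+m-2\alpha-1}$.

\begin{theorem}[{\cite[Theorem 2]{H3}}]\label{Tmain}
For $\alpha\in\{0,1\}$ and all values of the parameters,
\[
\tau^{(\alpha)}_{q,p}=\exp\big(\hbar\hW^{q,p}_\alpha\big)\cdot1=\exp\big(\hbar\hW^{*q,p}_\alpha\big)\cdot1 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{Linv} we have $f_0=\xi_1$, and hence $f_1^3/3=\xi_2$. By Theorem \ref{Tcon}, Proposition \ref{Psolve} applies with $\zeta=f_\alpha$.

It remains to match the notation. Clearly $\hJ^\zeta_k=\hJ^\alpha_k$, and writing out $\hL^{*\zeta}$ shows that $\hW^{*\zeta}_\alpha=\hW^{*q,p}_\alpha$. By Lemma \ref{Lsug}, $\hW^\zeta_\alpha=\hW^{q,p}_\alpha$ provided that $c(f_\alpha)=c_\alpha$. Since $R_1=-\Delta/12$, Lemma \ref{Lstir} gives $\xi_n=e_n+\frac\Delta{12}e_{n+1}+\dots$, so
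\[
f_0=f+\frac\Delta{36}f^3+\dots,\qquad f_1=f+\frac\Delta{180}f^3+\dots .
\]
From \eqref{cshift} and \eqref{cf} we get $c(f_0)=-\Delta/18=c_0$ and $c(f_1)=-2\Delta/45=c_1$.
\end{proof}

\section{KdV reduction}\label{S5}

The solution in Proposition \ref{Psolve} depends on $\Omega$ but not on $f$. We use this to compare Hodge classes with $\kappa$ classes.

Let $\tau_\alpha({\bf t},{\bf s})$ be given by \eqref{Z} with the triple Hodge class replaced by $\exp\sum_{j\geq1}s_j\kappa_j$, and with $T_k=(2k+1)!!\,t_{2k+1}$. Define $\beta_k$ by
\[
\exp\Big(-\sum_{j\geq1}s_jw^j\Big)=\sum_{k\geq0}\beta_kw^k .
\]

\begin{theorem*}[\cite{MZ,NorbS}]
The function $\tau_\alpha({\bf t},{\bf s})$ is obtained from $\tau_\alpha$ by the translation $T_{k+\alpha}\mapsto T_{k+\alpha}-\hbar^{-1}\beta_k$, $k\geq1$.
\end{theorem*}

Let ${\bf s}^\alpha$ be the values of ${\bf s}$ for which
\[
\beta_k=(2k-1)!!\,u^{2k}\quad(\alpha=0),\qquad \beta_k=(2k+1)!!\,u^{2k}\sum_{j=0}^k\frac1{2j+1}\quad(\alpha=1).
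\]

\begin{theorem}[{\cite[Theorem 4]{H3}}]
We have $\tau^{(\alpha)}_{-u^2,2u^2}({\bf t})=\tau_\alpha({\bf t},{\bf s}^\alpha)$.
\end{theorem}

\begin{proof}
Put $a=-b=u$ and work over $\CC[u]$. Then $\dd y=\dd z/(1-u^2z^2)$, so $y$ and $f$ are odd in $z$. Hence $\xi_1=y$ and $\xi_2=\int_0^zy\,\dd x$, that is,
\[
\Omega:=\xi_{\alpha+1}=\sum_{k\geq0}\beta_k\frac{z^{2k+2\alpha+1}}{(2k+2\alpha+1)!!}.
\]
Let $\Omega_0$ be the leading term and put $X=\hJ(\Omega-\Omega_0)$. Then $\tau_\alpha({\bf t},{\bf s}^\alpha)=e^{-X/\hbar}\cdot\tau_\alpha$. By Theorem \ref{Tcon} at $a=b=0$, the function $\tau_\alpha$ satisfies the constraints of $(z,\Omega_0)$. The operator $X$ commutes with $\hJ_k$ for $k>0$, and by \eqref{comm}
\[
e^{-X/\hbar}\,\hL_{2k}\,e^{X/\hbar}=\hL_{2k}-\hbar^{-1}\hJ\big(z^{2k+1}\p_z(\Omega-\Omega_0)\big),\qquad
e^{-X/\hbar}\,\hbar\p_\hbar\,e^{X/\hbar}=\hbar\p_\hbar-\hbar^{-1}X
\]
for $k\geq-\alpha$. So $\tau_\alpha({\bf t},{\bf s}^\alpha)$ satisfies the constraints of $(z,\Omega)$. The Hodge generating function satisfies those of $(f,\Omega)$. By Proposition \ref{Psolve} the two functions coincide.
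\end{proof}

For $\alpha=1$, Yang and Zagier \cite{YZ} gave another proof, based on the loop equation.

\end{document}
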